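\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage[margin=28mm]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\dd}{\mathrm d}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\head}[1]{\par\smallskip\noindent\textbf{#1}\ }
\title[Minkowski formulas for $\sigma_2$-curvature]
{Rigidity, comparison, and stability for $\sigma_2$-curvature
by two Minkowski formulas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
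From two Minkowski-type formulas for conformally Einstein metrics we
derive short proofs of the four main theorems of W.~Wu on
$\sigma_2$-curvature.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*]
\item The mean-curvature estimate and the rigidity theorem on the
hemisphere follow by applying the formulas on the equator.
\item The $\sigma_2$-Obata theorem and its version for
$\sigma_2/\sigma_1$ each reduce to one line of integrals.
\item The sharp integral comparison is proved with an inverse scalar
curvature flow whose a priori bounds are direct applications of the
maximum principle. No minimizer has to be constructed.
\item Global stability follows without a compactness argument. The
constant is explicit in the diameter and scalar curvature of the
background, up to a dimensional factor.
\end{enumerate}
\end{abstract}
\maketitle

\section{Introduction}

Obata~\cite{Ob71} showed that, in the conformal class of a closed
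Einstein manifold, only Einstein metrics have constant scalar
curvature. W.~Wu~\cite{Wu} recently proved the analogous statement for
$\sigma_2$ on positive Einstein manifolds, together with a boundary
rigidity theorem, a sharp inequality, and its stability. His proofs
start from a divergence identity containing a reference curvature, which
is tuned to each equation. They also use the theorem of Shi and
Tam~\cite{ST}, the solution of the $\sigma_2/\sigma_1$-Yamabe problem
by Ge and G.~Wang~\cite{GW13}, the solution of the Yamabe problem, and
the stability theory of Engelstein, Neumayer, and Spolaor~\cite{ENS}.

We prove all four of Wu's main theorems without these four results.
Our model is the theory of closed hypersurfaces in Euclidean space.
There the Minkowski formulas characterize spheres by an argument of
Hsiung~\cite{Hs}, and they give sharp inequalities through the flows of
Guan and J.~Li~\cite{GL15,GL21}. Both ideas carry over to an Einstein
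conformal class, with the conformal factor in the role of the support
function. Related Minkowski formulas for spacelike submanifolds are due
to M.-T.~Wang, Y.-K.~Wang, and X.~Zhang~\cite{WWZ}.

\head{Curvature notation.}
In dimension $n\ge3$ the Schouten tensor is
\[
 A_g=\frac1{n-2}\Bigl(\Ric_g-\frac{R_g}{2(n-1)}g\Bigr),
\]
and $\sigma_k(A_g)$ is the $k$th elementary symmetric function of its
eigenvalues. The condition $A_g\in\overline{\Gamma_2^+}$ means that
$\sigma_1(A_g)\ge0$ and $\sigma_2(A_g)\ge0$. For $k=1,2$ we put
\[
 \mathcal F_k(g)=\Vol_g(M)^{-(n-2k)/n}\int_M\sigma_k(A_g)\,\dd v_g .
\]

\head{Conformal metrics and norms.}
Conformal factors are smooth and positive, up to the boundary if there
is one. A \emph{positive Einstein manifold} is a closed connected
Einstein manifold with positive scalar curvature. It is
\emph{nonround} if it is not homothetic to the standard sphere. We use
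the norms $\|f\|_{W^{1,p}}^p=\int(|f|^p+|\nabla f|^p)$ and write
$H^1=W^{1,2}$.

\subsection{The boundary problem on the hemisphere}

Let $g=u^2g_{\mathrm{rd}}$ be conformal to the round metric on
$\mathbb S^n_+=\mathbb S^n\cap\{x_{n+1}\ge0\}$. Let $\Sigma$ be the
equator and $H$ its mean curvature in $g$, normalized to be $1$ for the
Euclidean unit ball. Define
\[
 B=A_g|_{T\Sigma},\quad H_2(g)=H\tr B+\frac{n-1}3H^3,\quad
 X=-\nabla_{g_{\mathrm{rd}}}x_{n+1},\quad \chi=\frac1n\dv_gX .
\]

\begin{maintheorem}[Boundary estimate and rigidity]\label{A}
Let $n\ge4$, $M=\mathbb S^n_+$, and $A_g\in\overline{\Gamma_2^+}$.
Assume that $H_2(g)$ equals a constant $\Lambda>0$, and define $h>0$ by
$(n-1)h^3=3\Lambda$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item One has
\[
 \frac{3\sqrt3}4\,\Lambda\int_\Sigma\Bigl(1-\frac Hh\Bigr)^2\dd\sigma_g
 \le\int_M\chi\,\sigma_2(A_g)\,\dd v_g
 \le\|\chi\|_{L^\infty}\int_M\sigma_2(A_g)\,\dd v_g .
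\]
\item When $\sigma_2(A_g)$ vanishes identically, $(M,g)$ is a Euclidean
ball of radius $1/h$.
\end{enumerate}
\end{maintheorem}

\head{Relation to earlier work.}
Case and Y.~Wang~\cite{CW18} proved (ii) under a pinching condition on
$H$. The condition was removed by Wu~\cite{Wu} and, for all $\sigma_k$,
by X.~Chen and W.~Wei~\cite{ChW}. Part (i) is Wu's. Our proof is a
condensed form of his boundary computation and uses his two polynomial
factorizations. It ends with the elementary superharmonicity argument
of~\cite{ChW} in place of~\cite{ST}. The interior estimates and the
auxiliary Poincar\'e--Einstein function of~\cite{ChW} are not needed.

\subsection{The \texorpdfstring{$\sigma_2$}{sigma-two}-Obata theorem}

\begin{maintheorem}[Constant $\sigma_2$-curvature]\label{B}
Let $(M^n,g_0)$, $n\ge3$, be a positive Einstein manifold, and suppose
that $g=u^2g_0$ has $\sigma_2(A_g)$ equal to a constant $\Lambda$. Then
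$g$ is Einstein, and $\Lambda$ and $R_g$ are positive. On a nonround
background, $u$ is constant.
\end{maintheorem}

\head{Relation to earlier work.}
The question goes back to Chang, Gursky, and Yang~\cite{CGY}.
Viaclovsky~\cite{V00} treated the sphere, Gursky and Streets~\cite{GS}
dimension four, and Wu~\cite{Wu} all dimensions $n\ge5$.

\subsection{The curvature quotient and the sharp inequality}

\begin{maintheorem}[Quotient rigidity and sharp comparison]\label{C}
Let $(M^n,g_0)$, $n\ge3$, be a nonround positive Einstein manifold and
let $g=u^2g_0$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item Suppose $\sigma_2(A_g)=\Lambda\sigma_1(A_g)$ with $\Lambda$
constant. Then $R_g=4n\Lambda>0$ and $g=\frac{R_{g_0}}{4n\Lambda}g_0$.
\item Suppose $n\ge5$ and $R_g>0$. Then, with $\gamma=\frac{n-4}{n-2}$,
\begin{equation}\label{eq:sharp}
 \frac{\mathcal F_2(g)}{\mathcal F_2(g_0)}\ge
 \Bigl(\frac{\mathcal F_1(g)}{\mathcal F_1(g_0)}\Bigr)^{\gamma}\ge1 .
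\end{equation}
Hence $\mathcal F_2(g)\ge\mathcal F_2(g_0)
=\frac{R_{g_0}^2}{8n(n-1)}\Vol_{g_0}(M)^{4/n}$. Each of these three
inequalities is an equality if and only if $u$ is constant.
\end{enumerate}
\end{maintheorem}

\head{Relation to earlier work.}
For locally conformally flat backgrounds see A.~Li and
Y.~Y.~Li~\cite{LL}, Guan and G.~Wang~\cite{GuW}, and~\cite{GW13}. Wu
proved the remaining case. He obtained the first inequality in
\eqref{eq:sharp} by applying (i) to the minimizer provided
by~\cite{GW13}, so the analysis is contained in that paper. Another
approach, on the sphere, is given by Ge, G.~Wang, and
W.~Wei~\cite{GWW}. Both~\cite{GW13} and~\cite{GWW} use perturbed flows
whose speed involves the full Hessian of the conformal factor. The only
curvature in the speed of our flow is $R_g$. It needs no perturbation
and no maximum principle for the Hessian, and it works on every
positive Einstein background.

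\subsection{Stability}

\begin{maintheorem}[Global stability]\label{D}
Let $(M^n,g_0)$, $n\ge5$, be a nonround positive Einstein manifold of
unit volume. For some $c_*>0$, all unit-volume metrics
$g=z^{8/(n-4)}g_0$ with $R_g>0$ satisfy
\[
 \mathcal F_2(g)-\mathcal F_2(g_0)\ge
 c_*\bigl(\|z-1\|_{H^1(g_0)}^2+\|z-1\|_{W^{1,4}(g_0)}^4\bigr).
\]
One can choose $c_*$ in terms of $n$, $R_{g_0}$, and the diameter of
$g_0$ alone.
\end{maintheorem}

\head{Relation to earlier work.}
Frank and Peteranderl~\cite{FP} proved stability on the sphere; see
also~\cite{Pe}. Wu proved Theorem~\ref{D} with a constant obtained by
compactness. The last assertion is an addition to his statement, and the
constant is given in \eqref{eq:cstar}.

\subsection{Outline of the method}

Let $s_1,s_2$ be $\sigma_1(A_g),\sigma_2(A_g)$, normalized to equal $1$
on the unit sphere, so that $s_2\le s_1^2$. For a certain positive
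function $q$ we show that
\[
 \int u s_1=\int q,\qquad \int u s_2=\int q s_1 .
\]
If $s_2=1$, then $s_1\ge1$, and
\[
 \int u=\int qs_1\ge\int q=\int us_1\ge\int u .
\]
Thus $s_1=1$, which is Theorem~\ref{B}. Theorem~\ref{C}(i) is just as
short, and Theorem~\ref{A} uses the same formulas on $\Sigma$.

After integration, Wu's identity with a constant reference curvature is
a linear combination of these two formulas. So for
Theorems~\ref{A}, \ref{B}, and~\ref{C}(i) the underlying integration by
parts is his, and the simplification comes from keeping the two
formulas apart.

Our proofs of Theorems~\ref{C}(ii) and~\ref{D} take a different route
from his. The two formulas show that the flow
$\partial_t\log u=q/s_1-u$ fixes $\int s_1$ and decreases $\int s_2$.
It is a conformal analogue of the inverse curvature flow of Brendle,
Guan, and J.~Li described in~\cite{GL21}, and to our knowledge it is new
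in this setting. It reaches an Einstein metric in the limit, which
proves the first inequality in \eqref{eq:sharp}. The second inequality
comes from a classical Sobolev inequality whose constant improves on
nonround manifolds. That improvement and an energy identity of
Case~\cite{Ca}, also used by Wu, then give Theorem~\ref{D}.

\section{Minkowski formulas}\label{sec:mink}

Let $(M^n,g_0)$, $n\ge3$, be a positive Einstein manifold, scaled so
that $\Ric_{g_0}=(n-1)g_0$, and let $g=u^2g_0$. Derivatives, norms, and
integrals refer to $g$ unless marked otherwise. Put
\[
 S=2A_g,\qquad s_k=\binom nk^{-1}\sigma_k(S),\qquad
 \xi=|\nabla u|^2=|\nabla_{g_0}\log u|_{g_0}^2,\qquad q=\frac{1+\xi}u .
\]
Then $R_g=n(n-1)s_1$, and with $S^\circ=S-s_1g$,
\begin{equation}\label{eq:newton}
 s_1^2-s_2=\frac{|S^\circ|^2}{n(n-1)} .
\end{equation}
In particular $g$ is Einstein exactly when $s_2\equiv s_1^2$. The
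contracted Bianchi identity reads $\dv S=n\nabla s_1$, so the tensor
$T=ns_1g-S$ satisfies
\[
 \dv T=0,\qquad \tr T=n(n-1)s_1,\qquad \ip TS=n(n-1)s_2 .
\]
The transformation law of the Schouten tensor for $g_0=u^{-2}g$ is
$A_{g_0}=A_g+u^{-1}\nabla^2u-\frac12u^{-2}\xi g$. Since
$A_{g_0}=\frac12u^{-2}g$, it becomes
\begin{equation}\label{eq:hess}
 2\nabla^2u=qg-uS .
\end{equation}

\begin{lemma}[Minkowski formulas]\label{lem:mink}
The tensor $S$ is positive definite at a maximum point of $u$, and
\begin{equation}\label{eq:mink}
 \int_Mus_1=\int_Mq,\qquad \int_Mus_2=\int_Mqs_1 .
\end{equation}
\end{lemma}

\begin{proof}
At a maximum point, \eqref{eq:hess} gives $uS\ge qg>0$. Contracting
\eqref{eq:hess} with $g$ and with $T$ gives
\begin{equation}\label{eq:div}
 2\Delta u=n(q-us_1),\qquad 2\dv(T\nabla u)=n(n-1)(qs_1-us_2).
\end{equation}
Now integrate.
\end{proof}

Like~\cite{Wu}, we identify Einstein metrics by \emph{Obata's
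classification}~\cite{Ob62,Ob71}: if $u^2g_0$ is Einstein, then either
$u$ is constant, or $g_0$ is the round sphere and $u^2g_0$ is a constant
multiple of $\Phi^*g_0$ for a M\"obius transformation $\Phi$.

\section{The boundary estimate and rigidity on the hemisphere}

Here $M=\mathbb S^n_+$. We apply Section~\ref{sec:mink} in dimension
$n-1\ge3$ to the induced metric $\bar g=u^2g_{\mathbb S^{n-1}}$, so
$s_1,s_2,q$ now denote functions on $\Sigma$. Because $g$ is conformally
flat and $\Sigma$ is umbilic, the Gauss equation takes the form
\cite[(2.4)]{CW18}
\begin{equation}\label{eq:gauss}
 2B=2A_{\bar g}-H^2\bar g .
\end{equation}
The next computation is that of Case and
Y.~Wang~\cite[Lemma~5.4]{CW18}.

\begin{lemma}[Flux formula]
One has
\begin{equation}\label{eq:flux}
 \frac8{n-1}\int_M\chi\,\sigma_2(A_g)=\int_\Sigma u\,(s_2-2H^2s_1+H^4).
\end{equation}
\end{lemma}

\begin{proof}
The tensor $T_2=\sigma_2(A_g)g-\sigma_1(A_g)A_g+A_g^2$ is
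divergence-free for locally conformally flat metrics~\cite{V00}. Its
trace is $(n-2)\sigma_2(A_g)$, and $T_2(\nu,\nu)=\sigma_2(B)$ for the
outward unit normal $\nu$. Also $\mathcal L_Xg=2\chi g$, and $X=u\nu$ on
$\Sigma$. Integrating $\dv(T_2X)$ therefore gives
$(n-2)\int_M\chi\sigma_2(A_g)=\int_\Sigma u\sigma_2(B)$. By
\eqref{eq:gauss}, $8\sigma_2(B)=(n-1)(n-2)(s_2-2H^2s_1+H^4)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
\emph{Part \textup{(i)}.}
The cone condition gives $\sigma_1(A_g)\ge|A_g|\ge A_g(\nu,\nu)$, that
is, $\tr B\ge0$. The equation $H_2(g)=(n-1)h^3/3$ then shows that
$t=H/h$ lies in $(0,1]$. By \eqref{eq:gauss} this equation is
$s_1=h^2(t^3+2)/(3t)$. By \eqref{eq:mink},
$\int_\Sigma us_2=\int_\Sigma\bigl(q(s_1-h^2)+h^2us_1\bigr)$, so
\begin{align*}
 \frac8{n-1}\int_M\chi\,\sigma_2(A_g)
 &=\int_\Sigma\Bigl[q(s_1-h^2)+u\bigl((h^2-2H^2)s_1+H^4\bigr)\Bigr]\\
 &=\int_\Sigma\frac{(1-t)^2}{3t}
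   \Bigl[h^2q\,(t+2)+h^4u\,(t^3+2t^2+4t+2)\Bigr].
\end{align*}
By the arithmetic--geometric mean inequality, the two polynomials are at
least $3t^{1/3}$ and $9t^{11/9}$, so their product is at least $27t^2$.
Since $uq\ge1$, the last bracket is at least $6\sqrt3\,h^3t$. With
$(n-1)h^3=3\Lambda$ this is the first inequality. The second holds
because $\sigma_2(A_g)\ge0$.

\emph{Part \textup{(ii)}.}
By (i), $H=h$ and $s_1=h^2$. Then \eqref{eq:flux} says
$\int_\Sigma u(s_2-s_1^2)=0$, so $\bar g$ is Einstein, and
$h^2\bar g=\Phi^*g_{\mathbb S^{n-1}}$ for a M\"obius map $\Phi$. We
finish as in~\cite{ChW}. Identify $M$ conformally with the unit ball
$(\mathbb B^n,\delta)$ and extend $\Phi$ to a M\"obius map of the ball.
After pulling back by $\Phi^{-1}$ we have $h^2g=w^{4/(n-2)}\delta$ with
$w=1$ on the boundary. Both $h^2g$ and $\delta$ have boundary mean
curvature $1$, so $\partial_\nu w=0$. Hence the Euclidean integral of
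$\Delta_\delta w$ vanishes. But $R_g\ge0$ means $\Delta_\delta w\le0$.
So $w$ is harmonic, and $w\equiv1$.
\end{proof}

\section{Rigidity on closed Einstein manifolds}

From now on we work in the setting of Section~\ref{sec:mink}. The
scaling of $g_0$ chosen there does not affect Theorems~\ref{B}
and~\ref{C}.

\subsection{The equation \texorpdfstring{$\sigma_2=\Lambda$}{of constant curvature}}

\begin{proof}[Proof of Theorem~\ref{B}]
By Lemma~\ref{lem:mink}, $s_1$ and $s_2$ are positive at some point. So
$s_2=c^2$ for a constant $c>0$. Since $s_1^2\ge c^2$ and $M$ is
connected, $s_1\ge c$. By \eqref{eq:mink},
\[
 c^2\int_Mu=\int_Mqs_1\ge c\int_Mq=c\int_Mus_1\ge c^2\int_Mu .
\]
Hence $s_1\equiv c$, and $g$ is Einstein by \eqref{eq:newton}. The last
assertion is Obata's classification.
\end{proof}

\subsection{The equation \texorpdfstring{$\sigma_2=\Lambda\sigma_1$}{of constant quotient}}

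\begin{proof}[Proof of Theorem~\ref{C}\textup{(i)}]
The equation is $s_2=cs_1$ with $c=4\Lambda/(n-1)$. At a maximum point
of $u$ we find $s_1>0$ and $c>0$. Since $s_1^2\ge cs_1$, the function
$s_1$ omits the interval $(0,c)$, so $s_1\ge c$ everywhere. By
\eqref{eq:mink},
\[
 \int_Mqs_1=\int_Mus_2=c\int_Mus_1=c\int_Mq .
\]
Hence $s_1\equiv c$ and $s_2=s_1^2$. Thus $g$ is Einstein with
$R_g=4n\Lambda$. By Obata's classification $u$ is constant, and then
$u^2=R_{g_0}/R_g$.
\end{proof}

\section{Sharp comparison by an inverse scalar curvature flow}

Let $n\ge5$, let $\mu$ be the volume measure of $g_0$ divided by its
total mass, and set
\[
 J_k(g)=\int_Ms_k\,u^n\,\dd\mu\qquad(k=0,1,2;\ s_0=1).
\]
Then $\mathcal F_k(g)/\mathcal F_k(g_0)=J_k/J_0^{(n-2k)/n}$. So the two
inequalities in \eqref{eq:sharp} are $J_2\ge J_1^\gamma$ and
$J_1\ge J_0^{(n-2)/n}$.

\head{The flow.}
Starting from a metric with $s_1>0$, we evolve $f=\log u$ by
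\begin{equation}\label{eq:flow}
 \partial_tf=\varphi,\qquad \varphi=y-u,\qquad y=\frac q{s_1}.
\end{equation}
The transformation law of the scalar curvature is
\begin{equation}\label{eq:scal}
 u^2s_1=1-\frac2n\Delta_{g_0}f-\frac{n-2}n\,\xi .
\end{equation}
Thus $\varphi$ is a smooth function of $f$, $\xi$, and $\Delta_{g_0}f$,
with positive derivative in the last variable as long as $s_1>0$. The
equation is therefore strictly parabolic, and it has a smooth solution
with $s_1>0$ on a maximal interval $[0,t_*)$.

From $\partial_tg=2\varphi g$, $\partial_tS=-2\nabla^2\varphi$, and
$\partial_t\xi=2u\ip{\nabla u}{\nabla\varphi}$ we obtain
\begin{equation}\label{eq:var}
\begin{gathered}
 \partial_tq=-q\varphi+2\ip{\nabla u}{\nabla\varphi},\qquad
 \partial_ts_1=-2s_1\varphi-\frac2n\Delta\varphi,\\
 \partial_ts_2=-4s_2\varphi-\frac4{n(n-1)}\dv(T\nabla\varphi).
\end{gathered}
\end{equation}

\begin{lemma}[Monotonicity]\label{lem:mono}
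Along the flow,
\[
 \frac{\dd}{\dd t}\int_Ms_1=0,\qquad
 \frac{\dd}{\dd t}\int_Ms_2=-(n-4)\int_My\,(s_1^2-s_2)\le0 .
\]
\end{lemma}

\begin{proof}
By \eqref{eq:var}, $\frac{\dd}{\dd t}\int s_k=(n-2k)\int\varphi s_k$. By
\eqref{eq:mink}, $\int\varphi s_1=\int(q-us_1)=0$ and
$\int\varphi s_2=\int(ys_2-qs_1)=\int y(s_2-s_1^2)$.
\end{proof}

\begin{lemma}[A priori bounds]\label{lem:bounds}
The maxima of $u$, $y$, and $q$ do not increase along the flow, and the
minima of $u$ and $y/u^2$ do not decrease. Consequently $u$, $y$, $q$,
and $s_1$ stay between two positive constants, and $\xi$ stays bounded.
\end{lemma}

\begin{proof}
By \eqref{eq:div}, $2\Delta u=ns_1\varphi$. Thus
$\partial_tu=\frac{2u}{ns_1}\Delta u$, and the maximum principle gives
both claims about $u$. For the others, consider the elliptic operator
\[
 L\eta=\frac2{s_1}\Bigl(\frac yn\Delta\eta+\ip{\nabla u}{\nabla\eta}\Bigr).
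\]
We have $Lu=y\varphi+2\xi/s_1$, and \eqref{eq:var} gives
$\partial_ty=y\varphi+L\varphi$. Therefore
\begin{equation}\label{eq:evol}
 (\partial_t-L)y=-\frac{2\xi}{s_1},\qquad
 (\partial_t-L)u=-\varphi^2-\frac{2\xi}{s_1}.
\end{equation}
In particular $\max y$ does not increase.

Differentiating $uq=1+\xi$ and using \eqref{eq:hess} gives
$\nabla q=-S\nabla u$. Taking the divergence and using \eqref{eq:hess}
again, we get
\[
 \frac2n\Delta q=-2\ip{\nabla u}{\nabla s_1}-s_1^2\varphi
 +\frac un|S^\circ|^2 .
\]
Since $\nabla\varphi=(\nabla q-y\nabla s_1)/s_1-\nabla u$, this and
\eqref{eq:var} yield
\[
 (\partial_t-L)q=-2\xi-\frac{uy}{ns_1}|S^\circ|^2\le0 .
\]
So $\max q$ does not increase.

Finally, fix a time and a point where $y/u^2$ attains its spatial
minimum $\varepsilon$. The function $y-\varepsilon u^2$ has a spatial
minimum there as well. Put $p=\xi/(1+\xi)\in[0,1)$, so that
$\xi/s_1=puy$. Using $L(u^2)\ge2uLu$ and \eqref{eq:evol}, we find at
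this point
\begin{align*}
 u^2\,\partial_t\frac y{u^2}\ge(\partial_t-L)(y-\varepsilon u^2)
 &\ge-2puy+\frac{2y}u\bigl((y-u)^2+2puy\bigr)\\
 &=\frac{2y}u\bigl((1-p)(y-u)^2+py^2\bigr)\ge0 .
\end{align*}
So $\min(y/u^2)$ does not decrease. The final assertion follows from
$q\ge1/u$, $s_1=q/y$, and $\xi=uq-1$.
\end{proof}

To pass from these bounds to smoothness we use the Krylov--Safonov
estimate~\cite{KS}, \cite[Chapter~VII]{Li}. It says that if
$\partial_t\eta=a\Delta_{g_0}\eta+\dd\eta(b)+F$ on $M\times[0,t_*)$,
where $a>0$ and $a,a^{-1},|b|,|F|,|\eta|$ are bounded, then $\eta$ is
uniformly H\"older continuous on $M\times[\tau,t_*)$ for each $\tau>0$.

\begin{proposition}\label{prop:main}
On any positive Einstein background of dimension $n\ge5$, a conformal
metric with $R_g>0$ satisfies $J_2(g)\ge J_1(g)^\gamma$. Equality holds
exactly when $g$ is Einstein.
\end{proposition}

\begin{proof}
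Run the flow from $g$, and fix $\tau\in(0,t_*)$. All bounds below are
uniform on $[\tau,t_*)$. By Lemma~\ref{lem:bounds} and the formula
$u^2\Delta\eta=\Delta_{g_0}\eta+(n-2)\,\dd\eta(\nabla_{g_0}f)$, the
Krylov--Safonov estimate applies to the equation for $y$ in
\eqref{eq:evol}. Hence $y$ is bounded in $C^\alpha$ in space and time,
for some $\alpha\in(0,1)$.

By \eqref{eq:scal}, $\Delta_{g_0}f$ is bounded, so $f(\cdot,t)$ is
bounded in $C^{1,\alpha}(M)$. The left side of \eqref{eq:scal} equals
$u(1+\xi)/y$, so the elliptic Schauder estimate bounds $f(\cdot,t)$ in
$C^{2,\alpha}(M)$. The time derivative $\partial_tf=y-u$ is bounded and
H\"older continuous. By interpolation, the first two spatial derivatives
of $f$ are then H\"older continuous in time. Parabolic Schauder
estimates for the differentiated equation now bound all derivatives of
$f$. As $s_1$ stays away from zero, $t_*=\infty$.

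Since $J_2$ is bounded along the flow, its derivative tends to zero
along some sequence $t_j\to\infty$. A subsequence of $g(t_j)$ converges
smoothly to a conformal metric $g_\infty$. By Lemma~\ref{lem:mono} and
the lower bound on $y$, this metric is Einstein. By Obata's
classification it is isometric to $c^2g_0$ for some $c>0$, so
$J_k(g_\infty)=c^{n-2k}$. Therefore
\[
 J_2(g)\ge J_2(g_\infty)=J_1(g_\infty)^\gamma=J_1(g)^\gamma .
\]
The middle equality holds for every Einstein metric in the class.
Conversely, if $J_2(g)=J_1(g)^\gamma$, then $J_2$ is constant along the
flow, and Lemma~\ref{lem:mono} at $t=0$ shows that $g$ is Einstein.
\end{proof}

\head{The scalar curvature inequality.}
Let $g_0$ be nonround. Its diameter $d$ is less than $\pi$ by the
theorems of Myers and Cheng~\cite{Ch}, so
\[
 \beta=\Biggl(\frac{\int_0^{\pi/2}\cos^{n-1}r\,\dd r}
                   {\int_0^{d/2}\cos^{n-1}r\,\dd r}\Biggr)^{1/n}>1 .
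\]
Divide volumes and areas, on $M$ and on $\mathbb S^n$, by the respective
total volume. The isoperimetric inequality of B\'erard, Besson, and
Gallot~\cite{BBG}, valid whenever $\Ric\ge n-1$, says that a smooth
domain in $M$ has at least $\beta$ times the boundary area of the
spherical cap of the same volume. The following consequence is obtained
by standard symmetrization, as in Ilias~\cite{Il}; compare
also~\cite{NV}.

\begin{lemma}[Improved Sobolev inequality]\label{lem:sob}
Put $a_n=\frac4{n(n-2)}$. For smooth $w>0$,
\[
 \Bigl(\int_Mw^{2n/(n-2)}\,\dd\mu\Bigr)^{(n-2)/n}
 \le\int_M\bigl(w^2+a_n\beta^{-2}|\nabla_{g_0}w|_{g_0}^2\bigr)\dd\mu .
\]
\end{lemma}

\begin{proof}
By approximation, assume that $w$ is a Morse function. Let $w^*$ be the
radially decreasing function on $\mathbb S^n$ with the same distribution
function $V(r)=\mu\{w>r\}$. For a regular value $r$, the coarea formula
and the Cauchy--Schwarz inequality give, in the background metrics and
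with normalized areas,
\[
 \int_{\{w=r\}}|\nabla w|\ge\frac{|\{w=r\}|^2}{-V'(r)}
 \ge\beta^2\frac{|\{w^*=r\}|^2}{-V'(r)}
 =\beta^2\int_{\{w^*=r\}}|\nabla w^*| .
\]
So the Dirichlet energy of $w^*$ is at most $\beta^{-2}$ times that of
$w$. Now apply to $w^*$ the sharp Sobolev inequality on
$\mathbb S^n$~\cite{Au}, which is the stated inequality with $\beta=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{C}\textup{(ii)}]
Proposition~\ref{prop:main} and Obata's classification give the first
inequality and its equality case. For $w=u^{(n-2)/2}$, formula
\eqref{eq:scal} and an integration by parts give
\begin{equation}\label{eq:J1}
 J_0=\int_Mw^{2n/(n-2)}\,\dd\mu,\qquad
 J_1=\int_M\bigl(w^2+a_n|\nabla_{g_0}w|_{g_0}^2\bigr)\dd\mu .
\end{equation}
Since $\beta>1$, Lemma~\ref{lem:sob} shows that $J_1\ge J_0^{(n-2)/n}$,
with equality exactly for constant $w$. The third inequality and its
equality case follow from the first two.
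\end{proof}

\section{Global stability with an explicit constant}

We keep the notation of the previous section. The following identity is
the Einstein case of one found by Case~\cite{Ca}. It follows quickly
from \eqref{eq:div}.

\begin{lemma}[Energy identity]\label{lem:energy}
With $D=u^2s_1$,
\[
 J_2=\int_Mu^{n-4}\Bigl[1+\frac{n-4}{n(n-1)}\,\xi\,(n-2+\xi+nD)\Bigr]\dd\mu .
\]
\end{lemma}

\begin{proof}
Since $\nabla q=-S\nabla u$, we have $T\nabla u=ns_1\nabla u+\nabla q$.
So \eqref{eq:div} gives
\begin{align*}
 2u^4\dv(u^{-1}T\nabla u)&=n(n-1)\bigl((1+\xi)D-u^4s_2\bigr)-2nD\xi
      -2u^2\ip{\nabla q}{\nabla u},\\
 2u^4\dv(u^{-2}q\nabla u)&=(1+\xi)\bigl(n(1+\xi-D)-4\xi\bigr)
      +2u^2\ip{\nabla q}{\nabla u},\\
 2u^4\dv(u^{-3}\nabla u)&=n(1+\xi-D)-6\xi .
\end{align*}
The sum of the first two lines and $n-2$ times the third has right side
\[
 n(n-1)(1-u^4s_2)+(n-4)\,\xi\,(n-2+\xi+nD).
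\]
Divide by $u^4$ and integrate with respect to $g$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{D}]
Let $\kappa=R_{g_0}/(n(n-1))$ for the given unit-volume metric, so that
$\mathcal F_2(g_0)=n(n-1)\kappa^2/8$. Multiply both $g_0$ and $g$ by
$\kappa$. This puts us in the setting of Section~\ref{sec:mink} and
leaves $z$, $\mu$, and $\mathcal F_2$ unchanged. In this proof gradients
refer to the rescaled $g_0$, integrals refer to $\mu$, and $C$ depends
only on $n$. We have $z^4=u^{n-4}$, $w^2=u^{n-2}$, and $\int u^n=1$. Set
\[
 \mathcal D=J_2-1=\frac{\mathcal F_2(g)}{\mathcal F_2(g_0)}-1\ge0,\qquad
 m=1-\int w^2 .
\]
By H\"older's inequality, $0\le m\le1$.

\head{Step 1. The deficit controls $m$.}
Lemma~\ref{lem:sob} says that $a_n\int|\nabla w|^2\ge\beta^2m$, so
$J_1\ge1-m+\beta^2m$ by \eqref{eq:J1}. By Proposition~\ref{prop:main}
and the concavity of $r\mapsto r^\gamma$, we get
$1+\mathcal D\ge1-m+\beta^{2\gamma}m$. Equivalently,
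\begin{equation}\label{eq:m}
 \mathcal D\ge(1-\beta^{-2\gamma})(\mathcal D+m).
\end{equation}

\head{Step 2. The sum $\mathcal D+m$ controls both norms.}
Integrating $u^{n-4}+u^n\ge2u^{n-2}$ gives $1-\int z^4\le2m$. Since
$s_1>0$ and $\xi=\frac{16}{(n-4)^2}z^{-2}|\nabla z|^2$,
Lemma~\ref{lem:energy} gives
\[
 \int\bigl(z^2|\nabla z|^2+|\nabla z|^4\bigr)
 \le C\Bigl(J_2-\int z^4\Bigr)\le C(\mathcal D+2m).
\]
The function $\Psi(r)=\frac{n-4}n\bigl(r^{4n/(n-4)}-1\bigr)-(r^4-1)$ is
positive on $[0,\infty)$ except for a nondegenerate zero at $r=1$, and
it grows faster than $r^4$. Hence
\[
 \int\bigl((z-1)^2+(z-1)^4\bigr)\le C\int\Psi(z)
 =C\Bigl(1-\int z^4\Bigr)\le2Cm .
\]
Moreover, pointwise,
\[
 |\nabla z|^2\le2\bigl(z^2+(z-1)^2\bigr)|\nabla z|^2
 \le2z^2|\nabla z|^2+(z-1)^4+|\nabla z|^4 .
\]
These three estimates give
$\|z-1\|_{H^1}^2+\|z-1\|_{W^{1,4}}^4\le C(\mathcal D+m)$.

Returning to the original scale multiplies the left side by at most
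$\max\{1,\kappa^2\}$. In view of \eqref{eq:m}, the theorem holds with
\begin{equation}\label{eq:cstar}
 c_*=c(n)\,\min\{1,\kappa^2\}\,\bigl(1-\beta^{-2\gamma}\bigr),
\end{equation}
where $c(n)>0$ and $\beta$ is computed from $\sqrt\kappa$ times the
diameter of the original metric.
\end{proof}

\end{document}
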